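\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\AO}{\mathfrak{A}}
\newcommand{\BO}{\mathfrak{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gal}{\text{Gal}}
\newcommand{\Map}{\text{Map}}
\newcommand{\Spec}{\text{Spec}\,}
\newcommand{\pr}{\text{pr}}
\newcommand{\ra}{\rightarrow}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

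\title{Formal groups and indices of inseparability for
$p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $K$ be a finite extension of $\Q_p$ and let
$K_{\infty}=\bigcup K_n$ be a totally ramified $p$-adic Lie
extension of $K$ of dimension $d$. We show that for each $m$,
after a single finite base change, all but finitely many of the
layers $K_n/K_{n-m}$ are Kummer extensions for one
one-dimensional formal group of height $d$. The $p^m$-torsion of
this group is determined by the Sen operator. We obtain
Iwasawa-type formulas for the indices of inseparability of
$K_n/K$ and $K_n/K_{n-m}$. We also show that Taylor's freeness
theorem for Lubin-Tate division fields holds up to bounded index
in every such tower, and we determine the towers whose deep
layers have Hopf-Galois rings of integers.
\end{abstract}

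\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ and let $L/K$ be a finite
totally ramified extension. Fried \cite{fried} and Heiermann
\cite{heier} attached to $L/K$ its {\em indices of
inseparability} $i_j(L/K)$. For Galois extensions these carry new
information when the ramification filtration has noncyclic
quotients, and this information is hard to read off from a
Galois-theoretic description of $L$. Keating \cite{keat} studied
the problem for elementary abelian extensions with one break. In
characteristic $p$ he gave an algorithm based on the norm group,
and in characteristic 0 he obtained a formula for extensions of
degree $p^2$ with small break. In \cite{keat2} he compared $i_1$
with the refined ramification break, an invariant which comes
from Galois module theory.

Many extensions which occur in arithmetic are given only by a
Galois-theoretic description, namely as layers of a tower
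$K_{\infty}=\bigcup K_n$ cut out by a $p$-adic representation.
Suppose $K_{\infty}/K$ is totally ramified and its Galois group
is a $p$-adic Lie group of dimension $d$. Then $K_n/K_{n-1}$ is
elementary abelian of rank $d$. The ordinary ramification of the
tower was described by Tate \cite{tate} and Sen \cite{sen72}, and
Upton \cite{upton} gave an exact formula for its discriminants.
Much more is known for Lubin-Tate towers, because their layers
are {\em Kummer extensions} for a formal group $\F$: they are
obtained by solving $[p^m]_{\F}(y)=\alpha$ over a field which
contains the $p^m$-torsion of $\F$. This underlies Taylor's
theorem \cite{taylor} that the rings of integers of these layers
are free over their associated orders, and the work of Childs and
Moss \cite{cm} and Bondarko \cite{bond} on Hopf orders. A general
tower does not come with a formal group.

In this paper we show that nevertheless every tower is of this
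kind in its deep layers. The Sen operator of $K_{\infty}/K$
determines, through the classification of Scholze and Weinstein
\cite{sw}, a one-dimensional formal group $H$ of height $d$ over
the integers of ${\mathbb C}_p$. Our main result,
Theorem~\ref{kummer}, says that for each $m$ there are a finite
extension $E/K$ and a formal group $\F$ over $\OO_E$ such that
$EK_n/EK_{n-m}$ is a Kummer extension for $\F$ for all large $n$,
and that necessarily $\F[p^m]\cong H[p^m]$ over the integers of
${\mathbb C}_p$. The Galois group need not be abelian, and there
is no condition on $p$ or on Hodge-Tate weights. For instance, if
the Galois group is open in $\text{GL}_2(\Z_p)$ then $\F$ has
height 4.

The group $H$ controls the finer invariants of the tower. Let
$l_j$ be the least $p$-adic valuation of the first $p^j$
coefficients of the logarithm of $H$, and let $e_n$ be the
absolute ramification index of $K_n$. We prove that for large $n$
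\begin{equation}
i_j(K_n/K)=(n+a+l_j)e_n+c_j(n),
\end{equation}
where $a$ is a constant and $c_j$ is periodic. The case $j=0$ is
Upton's formula. We also prove that $\OO_{K_n}$ contains a
submodule of bounded index which is free over the associated
order for $K_n/K_{n-m}$. Finally, these extensions of rings are
Hopf-Galois, for all $m$ and all large $n$, if and only if an
open subgroup of the Galois group acts on the field of norms by
automorphisms of a formal group. We give no effective bound for
how large $n$ must be.

Our starting point is a finite-precision form of a theorem of
Berger and Colmez \cite[Th.\,1.9]{bc} on locally analytic
vectors. We also use the fact that a dual $p$-divisible group
parametrizes the characters whose differentials vanish on a given
subspace. This idea is due to Tate \cite{tate} and to Schneider
and Teitelbaum \cite{st}, and was combined with \cite{sw} by
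Kings and Sprang \cite{ks}. The new step is to apply Hilbert's
Theorem~90 to the whole family of these characters at once.

In section \ref{ram} we recall what we need about ramification.
In section \ref{formal} we define $H$ and show that the rings of
integers of the layers converge to the affine algebra of
$H[p^m]$. In section \ref{norms} we use the field of norms to
describe this convergence exactly. In section \ref{kum} we prove
the main theorem. In section \ref{explicit} we compute the
indices of inseparability, and in section \ref{module} we give
the applications to Galois module structure.

\section{Ramification in $p$-adic Lie towers} \label{ram}

In this section we fix notation, express the indices of
inseparability in a convenient form, and estimate the differents
of the layers of a tower.

Let $C$ be the completion of an algebraic closure $K^{alg}$ of
$K$, with valuation $v$ normalized by $v(p)=1$. For a valued
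field $F$ we write $\OO_F$, $\M_F$, $\overline{F}$ for the ring
of integers, its maximal ideal, and the residue field. If $F/K$
is finite then $v_F$ is the normalized valuation of $F$ and
$G_F=\Gal(K^{alg}/F)$. For real $s$ we write $a\equiv b\pmod{p^s}$
if $v(a-b)\ge s$. If $A$ is an $\OO_C$-submodule of a $C$-vector
space we set $p^sA=\{ca:v(c)\ge s,\;a\in A\}$.

Let $L/F$ be a totally ramified extension of degree $N$, let
$\pi$ be a uniformizer of $L$, and let $g(X)=\sum_{h=0}^Ng_hX^h$
be its minimum polynomial over $F$. By \cite[Prop.\,3.12]{heier}
the indices of inseparability are given for $0\le j\le v(N)$ by
\begin{equation} \label{ijdef}
i_j(L/F)=\min_{1\le h\le N}
\bigl\{v_L(g_h)+h-N+v_L(p)\max\{0,v(h)-j\}\bigr\}.
\end{equation}

\begin{lemma} \label{rampoly}
Write $\pi^{-N}g(\pi+\pi Z)=\sum_kr_kZ^k$. For $k\ge1$ the number
$v_L(r_k)$ depends only on the valuations of the $g_h$, and
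\begin{equation}
i_j(L/F)=\min\{v_L(r_k):1\le k\le p^j\}.
\end{equation}
\end{lemma}

\proof We have $r_k=\sum_{h=k}^N\binom{h}{k}g_h\pi^{h-N}$. The
nonzero terms have distinct valuations modulo $N$, so there is no
cancellation. The minimum of $v\bigl(\binom{h}{k}\bigr)$ for
$1\le k\le p^j$ is $\max\{0,v(h)-j\}$, so the formula follows
from (\ref{ijdef}). \qed \medskip

In particular $i_0(L/F)=v_L(\D_{L/F})-N+1$, where $\D_{L/F}$ is
the different.

From now on $K_{\infty}/K$ is a totally ramified Galois extension
whose group $G$ is a $p$-adic Lie group of dimension $d\ge1$. Fix
a lattice $\Lambda$ in the Lie algebra $\g$ of $G$ which is
stable under the adjoint action. For large $n$ the set
$G(n)=\exp(p^n\Lambda)$ is an open normal subgroup of $G$. Let
$K_n$ be its fixed field and set $e_n=v_{K_n}(p)$, so that
$e_{n+1}=p^de_n$. For a finite extension $E/K$ set $E_n=EK_n$.

For $m\ge1$ set $\Lambda_m=\Lambda/p^m\Lambda$ and $q=p^{dm}$. If
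$n$ is large then $E_n/E_{n-m}$ is totally ramified, and by the
Campbell-Hausdorff formula $\lambda\mapsto\exp(p^{n-m}\lambda)$
induces an isomorphism
\begin{equation}
\Lambda_m\cong\Gal(E_n/E_{n-m}).
\end{equation}
We use it to identify the two groups. The meaning of ``large''
and the constants implied by $O(\;)$ may depend on all the data
other than $n$.

\begin{lemma} \label{diff}
We have $v(\D_{E_n/E_{n-m}})=m+O(1/e_n)$.
\end{lemma}

\proof This follows from \cite[Th.\,3.2]{upton}, but the argument
is short. Replacing $K$ by some $E_{n_0}$ we may assume $E=K$.
Set $e=v_K(p)$. By Sen's theorem \cite{sen72} the upper
ramification groups satisfy $G^{ne+c}\le G(n)\le G^{ne-c}$ for
some $c$, and $G^{u+e}=(G^u)^p$ for $u$ greater than some $u_0$.
Now
\begin{equation}
v_K(\D_{K_n/K})=\int_{-1}^{\infty}
\left(1-|G^u:G^u\cap G(n)|^{-1}\right)du.
\end{equation}
If $u_0$ is large then for $u>u_0$ the index here is unchanged
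when $(u,n)$ is replaced by $(u+e,n+1)$. For $u\le u_0+e$ its
inverse is $O(1/e_n)$. Hence the integral increases by
$e+O(1/e_n)$ when $n$ increases by 1. \qed \medskip

For $a\in E_n$ define $\tilde{a}\in\Map(\Lambda_m,C)$ by
$\tilde{a}(\lambda)=\exp(p^{n-m}\lambda)(a)$. Then
$c\otimes a\mapsto c\tilde{a}$ is an isomorphism from
$C\otimes_{E_{n-m}}E_n$ onto $\Map(\Lambda_m,C)$. Let $A_n^E$
denote the image of $\OO_C\otimes_{\OO_{E_{n-m}}}\OO_{E_n}$. Thus
for fixed $m$ the $A_n^E$ are orders in an algebra which does not
depend on $n$. If $\pi$ is a uniformizer of $E_n$ then
$A_n^E=\OO_C[\tilde{\pi}]$. By Lagrange interpolation and
Lemma~\ref{diff} we get, for large $n$,
\begin{equation} \label{Acond}
p^{m+1}\Map(\Lambda_m,\OO_C)\subset A_n^E.
\end{equation}

\section{The formal group of a tower} \label{formal}

In this section we attach a formal group to the tower and show
that it describes the limit of the orders $A_n^E$.

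By Ado's theorem some $G(n_0)$ embeds in a general linear group
over $\Q_p$. Let $\rho$ be the resulting representation of
$G_{K_{n_0}}$, view $\g$ as a space of matrices, and let $\kappa$
be the cyclotomic character. We need the following results of Sen
\cite{sen80} (see also \cite[Rem.\,1.4]{bc}). There are a finite
extension $E/K_{n_0}$, an invertible matrix $M$ over $C$, and a
matrix $\Psi$ over $E$ such that
\begin{equation} \label{sen}
\rho(\sigma)\sigma(M)=M\exp(\log\kappa(\sigma)\cdot\Psi)
\qquad(\sigma\in G_E).
\end{equation}
The {\em Sen operator} $\Theta=M\Psi M^{-1}$ lies in
$\g\otimes C$. Since $K_{\infty}/K$ is totally ramified, it does
not lie in $\g'\otimes C$ for any proper $\Q_p$-subspace $\g'$
of $\g$.

Let $H$ be a $p$-divisible group over $\OO_C$ with dual
$H^{\vee}$. An element $\lambda$ of the Tate module $T_pH$ gives
a homomorphism $\chi_{\lambda}:H^{\vee}\ra\mu_{p^{\infty}}$, and
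the Hodge-Tate map sends $\lambda$ to the differential of
$\chi_{\lambda}$. Let $W\subset T_pH\otimes C$ be the kernel of
its $C$-linear extension; then $\dim W=\dim H$. By
\cite[Th.\,B]{sw} the functor $H\mapsto(T_pH,W)$ is an
equivalence onto the category of pairs $(T,W)$, with $T$ a finite
free $\Z_p$-module and $W$ a subspace of $T\otimes C$.

We define $H$ to be the group which corresponds to
$(\Lambda,C\Theta)$. It has height $d$ and dimension 1. The
$C$-span of the Tate module of its connected part contains
$\Theta$, so $H$ is connected, and we view it as a formal group.
All formal group laws of height $d$ over $\overline{C}$ are
isomorphic, so we may choose a coordinate on $H$ such that
\begin{equation} \label{honda}
[p](X)\equiv X^{p^d}\pmod{\M_C}.
\end{equation}

Let $x_m:\Lambda_m\ra\M_C$ be the isomorphism onto the
$p^m$-torsion points of $H$. Then
\begin{equation} \label{xm}
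x_m(\lambda)=x_{m+1}(p\lambda)=[p](x_{m+1}(\lambda))
\qquad(\lambda\in\Lambda).
\end{equation}
Let $P_m(X)=\prod_{\lambda\in\Lambda_m}(X-x_m(\lambda))$ be the
Weierstrass polynomial of $[p^m](X)$. The affine algebra of
$H[p^m]$ is
\begin{equation}
B_m=\OO_C[x_m]\cong\OO_C[X]/(P_m),
\end{equation}
which is a Hopf order in $\Map(\Lambda_m,C)$. Since $[p^m]'(X)$
is $p^m$ times a unit we have $v(P_m'(x_m(\lambda)))=m$, and
hence
\begin{equation} \label{Bcond}
p^m\Map(\Lambda_m,\OO_C)\subset B_m.
\end{equation}

The orders $B_m$ and $A_n^E$ are free of rank $q$ over $\OO_C$,
and by Lemma~\ref{diff} their discriminants all have valuation
$qm+O(1/e_n)$. If $A,A'$ are two of these orders and $s\ge0$,
then Cramer's rule gives
\begin{equation} \label{cramer}
A'\subset p^{-s}A\quad\Longrightarrow\quad
A\subset p^{-qs-O(1/e_n)}A'.
\end{equation}

\begin{lemma} \label{period}
Let $\ell:\g\otimes C\ra C$ be a linear form with
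$\ell(\Theta)=0$, and let $s>0$. There is a finite extension
$E/K$ with the following property: for every large $n$ there is
$z\in K^{alg}$ such that
\begin{equation}
\sigma(z)-z\equiv\ell(p^{-n}\log\rho(\sigma))\pmod{p^s}
\qquad(\sigma\in G_{E_n}).
\end{equation}
\end{lemma}

\proof For small $t\in C$ set $M_t=\exp(t\Theta)M=M\exp(t\Psi)$.
Since $\Theta M\not=0$, some entry $\mu(t)$ of $M_t$ has
$\mu'(0)\not=0$. On a small disk $U$ about 0 the map $\mu$ is
open and multiplies all distances by the same constant. Fix
$t\in U$ with $\mu(t)\in K^{alg}$ and set
$t_{\sigma}=\log\kappa(\sigma)+\sigma(t)-t$. Enlarge the field
$E$ in (\ref{sen}) so that $\mu(t)\in E$ and $t_{\sigma}\in U$
for all $\sigma\in G_E$. Then (\ref{sen}) gives
\begin{equation} \label{Mt}
\rho(\sigma)\sigma(M_t)=M_{t+t_{\sigma}}
=\exp(t_{\sigma}\Theta)M_t.
\end{equation}

In this proof $O(p^n)$ denotes a quantity whose valuation is at
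least $n$ minus a constant independent of $\sigma$. For
$\sigma\in G_{E_n}$ we have $\rho(\sigma)=1+O(p^n)$. Since
$\sigma$ fixes $\mu(t)$, it follows from (\ref{Mt}) that
$\mu(t+t_{\sigma})=\mu(t)+O(p^n)$, so $t_{\sigma}=O(p^n)$.
Therefore
\begin{equation}
(M_t-\sigma(M_t))M_t^{-1}
=\log\rho(\sigma)-t_{\sigma}\Theta+O(p^{2n}).
\end{equation}
Extend $\ell$ to the space of all matrices and apply it to this
equation. We get
\begin{equation}
\sum_ic_i(\sigma(\mu_i)-\mu_i)
=\ell(\log\rho(\sigma))+O(p^{2n}),
\end{equation}
where the $\mu_i$ are the entries of $M_t$ and the $c_i\in C$ do
not depend on $n$ or $\sigma$. Since
$\sigma(\mu_i)-\mu_i=O(p^n)$, we may replace the $c_i$ by fixed
nearby elements $c_i'\in K^{alg}$ without changing the left side
modulo $p^{n+s}$. Adjoin the $c_i'$ to $E$. Then for large $n$
any $z\in K^{alg}$ with
$z\equiv p^{-n}\sum_ic_i'\mu_i\pmod{p^s}$ has the required
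property. \qed

\begin{theorem} \label{limit}
Let $m\ge1$, let $E/K$ be finite, and let $\epsilon>0$. Then for
all large $n$ we have
$p^{\epsilon}B_m\subset A_n^E\subset p^{-\epsilon}B_m$.
\end{theorem}

\proof We have $A_n^K\subset A_n^E$ for every $E$. Hence by
(\ref{cramer}) it suffices to find, for each $\epsilon>0$, one
field $E$ such that $B_m\subset p^{-\epsilon}A_n^E$ for large
$n$. We write $F=E_{n-m}$ and $L=E_n$. By dividing by a power of
a uniformizer of $K_{n-m}$ we see that
\begin{equation} \label{tensor}
\tilde{b}\in p^{v(b)-1/e_{n-m}}A_n^E\qquad(b\in L).
\end{equation}

Suppose $d=1$. Then $H\cong\mu_{p^{\infty}}$, so $B_m$ is spanned
by the characters of $\Lambda_m$. Take $E=K(\mu_{p^m})$. By
Kummer theory each character has the form $b^{-1}\tilde{b}$ with
$b\in L^{\times}$, so the claim follows from (\ref{tensor}).

Now suppose $d\ge2$. Then $H^{\vee}$ is a formal group of
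dimension $d-1$, with coordinates $Y=(Y_1,\dots,Y_{d-1})$, say.
Its logarithm $(\LL_1,\dots,\LL_{d-1})$ converges on the open
unit polydisk. For $\lambda\in\Lambda$ the series
$\chi_{\lambda}\in\OO_C[[Y]]$ satisfies the formal identity
\begin{equation} \label{chi}
\chi_{\lambda}(Y)=\exp\Bigl(\sum_i\ell_i(\lambda)\LL_i(Y)\Bigr),
\end{equation}
where the $\ell_i:\Lambda\ra\OO_C$ are the components of the
Hodge-Tate map. By the definition of $H$ we have
$\ell_i(\Theta)=0$.

We begin by choosing $E$. Let $\Sigma$ be the set of
$p^m$-torsion points of $H^{\vee}$, and let $r_0>0$ be a lower
bound for the valuations of their coordinates. Choose a rational
number $r$ with $0<r<r_0$ and $rdm/r_0<\epsilon$, and set
$N=dm+m+3$. For a complete subfield $F'$ of $C$ let $\TT_{F'}$ be
the ring of series $\sum a_IY^I$ over $F'$ with
$v(a_I)+r|I|\ra\infty$, equipped with the valuation
$v_r=\min_I\{v(a_I)+r|I|\}$. Choose $c\ge0$ with
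$v_r(\LL_i)\ge-c$ for all $i$. Take $E$ so large that the
following hold:
\begin{enumerate}
\item $E$ contains an element of valuation $r$.
\item There are $\LL_i'\in E[Y]$ with $\LL_i'(0)=0$ and
$v_r(\LL_i-\LL_i')\ge N$.
\item For each $a\in\Sigma$ there is $a'\in E^{d-1}$ with
$a'\equiv a\pmod{p^{N+r}}$.
\item Lemma~\ref{period} holds for each $\ell_i$ with $s=N+c$.
\end{enumerate}

Next we construct an approximate eigenvector. Let $n$ be large,
and for $\sigma\in G_F$ set
$\lambda(\sigma)=p^{m-n}\log\rho(\sigma)\in\Lambda$. There are
$z_i\in K^{alg}$ with
$\sigma(z_i)-z_i\equiv\ell_i(\lambda(\sigma))\pmod{p^{N+c}}$. Let
$F'/F$ be a finite Galois extension containing $L$ and the $z_i$.
The formal series
\begin{equation}
u_{\sigma}=\exp\Bigl(\sum_i(\sigma(z_i)-z_i)\LL_i'\Bigr)
\in F'[[Y]]^{\times}
\end{equation}
form a 1-cocycle on $\Gal(F'/F)$. By (\ref{chi}) we have
$u_{\sigma}=\chi_{\lambda(\sigma)}\exp(w_{\sigma})$ with
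$w_{\sigma}\in\TT_C$ and $v_r(w_{\sigma})\ge N$. Hence
$u_{\sigma}\in\TT_{F'}^{\times}$ and
$v_r(u_{\sigma}-\chi_{\lambda(\sigma)})\ge N$. By Galois descent
$H^1(\Gal(F'/F),\TT_{F'}^{\times})$ embeds in the Picard group of
$\TT_F$. This group is trivial, since by condition 1 the ring
$\TT_F$ is a Tate algebra, and hence a unique factorization
domain. So there is $f\in\TT_{F'}^{\times}$ with
$\sigma(f)=u_{\sigma}f$. Since $u_{\sigma}(0)=1$ we have
$f(0)\in F$, and we may assume $f(0)=1$. Since $f$ is a unit in a
Tate algebra this forces
\begin{equation} \label{unit}
v_r(f)=v_r(f^{-1})=0.
\end{equation}

Let $\pr:F'\ra L$ be an $L$-linear projection with
$v(\pr(b))\ge v(b)$ for all $b$. It exists because $F'$ has an
orthogonal basis over $L$ containing 1. Apply $\pr$ to the
coefficients of $f$, and for $\sigma\in G_F$ write
\begin{equation}
\xi_{\sigma}=f^{-1}\cdot\sigma(\pr(f))
=\sum_I\xi_I(\lambda(\sigma))Y^I,
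\end{equation}
with $\xi_I\in\Map(\Lambda_m,C)$. By (\ref{unit}) and
(\ref{tensor}) we have $v_r(\xi_{\sigma})\ge0$ and
\begin{equation} \label{xiI}
\xi_I\in p^{-r|I|-1/e_{n-m}}A_n^E.
\end{equation}

We now evaluate $\xi_{\sigma}$ at $a\in\Sigma$. A series with
$v_r\ge0$ takes the same value modulo $p^N$ at $a$ and at $a'$.
Hence the unit $b=f(a')\in F'$ satisfies
\begin{equation} \label{eigen}
\sigma(b)=u_{\sigma}(a')b\equiv\chi_{\lambda(\sigma)}(a)b
\pmod{p^N}\qquad(\sigma\in G_F).
\end{equation}
For $\sigma\in G_L$ we have $\lambda(\sigma)\in p^m\Lambda$, so
$\sigma(b)\equiv b\pmod{p^N}$. By Ax's theorem \cite{ax} it
follows that $b$ is congruent to an element of $L$ modulo
$p^{N-p/(p-1)^2}$, and hence $\pr(b)\equiv b\pmod{p^{N-2}}$.
Since $\xi_{\sigma}(a')=b^{-1}\sigma(\pr(b))$, we deduce from
(\ref{eigen}) that
\begin{equation} \label{xia}
\xi_{\sigma}(a)\equiv\chi_{\lambda(\sigma)}(a)\pmod{p^{N-2}}.
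\end{equation}

Finally, let $\phi\in B_m$. By Fourier inversion on $\Lambda_m$
we have $\phi(\lambda)=\sum_{a\in\Sigma}c_a\chi_{\lambda}(a)$
with $v(c_a)\ge-dm$. Set $\phi_I=\sum_ac_aa^I$. Cartier duality
identifies $B_m$ with the $\OO_C$-dual of the affine algebra of
$H^{\vee}[p^m]$, and $\phi_I$ is the value of $\phi$ on $Y^I$.
Hence $\phi_I\in\OO_C$, and so
\begin{equation}
v(\phi_I)-r|I|\ge\max\{0,r_0|I|-dm\}-r|I|\ge-rdm/r_0.
\end{equation}
The middle term tends to infinity with $|I|$. By (\ref{xiI}) the
series $\phi'=\sum_I\phi_I\xi_I$ converges, and
$\phi'\in p^{-\epsilon}A_n^E$ once
$rdm/r_0+1/e_{n-m}\le\epsilon$. By (\ref{xia}) we have
\begin{equation}
\phi'(\lambda(\sigma))=\sum_{a\in\Sigma}c_a\xi_{\sigma}(a)
\equiv\phi(\lambda(\sigma))\pmod{p^{m+1}}.
\end{equation}
Thus $\phi-\phi'\in A_n^E$ by (\ref{Acond}), and
$\phi\in p^{-\epsilon}A_n^E$. \qed

\section{The field of norms} \label{norms}

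Theorem~\ref{limit} determines $A_n^E$ with an error which is
small compared with $v(p)$. In this section we describe the error
at the scale of a uniformizer of $K_n$.

Say that a sequence $(a_n)$ in $C$, defined for large $n$, is
{\em almost integral} if $\liminf v(a_n)\ge0$, and {\em null} if
$\liminf v(a_n)>0$. Let $\RR$ be the ring of almost integral
sequences modulo null sequences. Constant sequences give a map
$\OO_C\ra\RR$ which kills $\M_C$, so $\RR$ has characteristic
$p$. Let $\CC\subset\RR$ be the subring fixed by the endomorphism
$(a_n)\mapsto(a_{n+1}^{p^d})$.

Suppose $(a_n)$ represents a nonzero element $a$ of $\CC$. There
is $c>0$ such that $a_{n+1}^{p^d}\equiv a_n\pmod{p^c}$ for large
$n$, and $v(a_n)<c$ for infinitely many $n$. Hence
$v(a_{n+1})=p^{-d}v(a_n)$ from some point on, so
\begin{equation} \label{w}
w(a)=e_nv(a_n)
\end{equation}
is independent of $n$ for large $n$. It follows that $\CC$ is a
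field with valuation $w$. In fact $\CC$ is the tilt $C^{\flat}$
of $C$, via $b\mapsto((b^{1/p^{dn}})^{\sharp})_n$, so it is
complete and algebraically closed.

We need the following facts from the theory of Fontaine and
Wintenberger \cite[\S\S2--4]{win}. For each finite $E/K$ the
norm-compatible sequences $(a_n)$ with $a_n\in E_n$ form a field
$\XX_E$, and taking classes in $\RR$ embeds $\XX_E$ as a subfield
of $\CC$. The union of the $\XX_E$ is a separable closure of
$\XX_K$, and is dense in $\CC$. We fix a norm-compatible sequence
$T=(\pi_n)$ of uniformizers of the fields $K_n$; then
$\XX_K=\overline{K}((T))$ and $w(T)=1$.

Let $a=(a_n)$ be an almost integral sequence with $a_n\in E_n$.
Write $\tilde{a}_n$ as a polynomial in $x_m$ of degree less than
$q$. By Theorem~\ref{limit} and (\ref{tensor}) its coefficients
form almost integral sequences, which are null if $a$ is null.
Hence they define an element $\tau_m(a)\in\RR[X]/(X^q)$. Since
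$P_m\equiv X^q\pmod{\M_C}$, the map $\tau_m$ is a ring
homomorphism.

\begin{prop} \label{series}
There is a series $t(X)=T+t_1X+t_2X^2+\cdots\in\CC[[X]]$ with
$t_1\not=0$ such that $\tau_m(T)\equiv t(X)\pmod{X^q}$ for all
$m\ge1$. Furthermore, for large $n$ we have
\begin{equation} \label{exactdiff}
v_{K_n}(\D_{K_n/K_{n-m}})=me_n+(q-1)w(t_1).
\end{equation}
\end{prop}

\proof Let $t_{n,m}(X)\in C[X]$ be the polynomial of degree less
than $q$ such that
\begin{equation} \label{tnm}
\exp(p^{n-m}\lambda)(\pi_n)=t_{n,m}(x_m(\lambda))
\qquad(\lambda\in\Lambda).
\end{equation}
Replacing $(m,\lambda)$ by $(m+1,p\lambda)$ and using (\ref{xm})
we find that $t_{n,m+1}\equiv t_{n,m}\pmod{P_m}$. Hence the
$\tau_m(T)$ are the truncations of a single series
$t(X)\in\RR[[X]]$.

Now apply $\exp(p^{n-m}\lambda)$ to the relation which expresses
$\pi_n$ as the norm of $\pi_{n+1}$. This gives
\begin{equation}
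t_{n,m}([p](x_{m+1}))
=\prod_{\eta}t_{n+1,m+1}(x_{m+1}+_H\eta)
\end{equation}
in $\Map(\Lambda_{m+1},C)$, where $\eta$ runs over the
$p$-torsion points of $H$. Modulo $\M_CB_{m+1}$ we have
$x_{m+1}+_H\eta\equiv x_{m+1}$, and
$[p](x_{m+1})\equiv x_{m+1}^{p^d}$ by (\ref{honda}). Therefore
the sequences $t_{n,m}(X^{p^d})$ and $t_{n+1,m+1}(X)^{p^d}$ have
the same class in $\RR[X]/(X^{qp^d})$. Comparing coefficients of
$X^{kp^d}$ we see that $t_k\in\CC$ for $k<q$. Since $m$ is
arbitrary we get $t(X)\in\CC[[X]]$.

The different of $K_n/K_{n-m}$ is generated by
\begin{equation}
\prod_{\lambda\not=0}x_m(\lambda)\cdot
\prod_{\lambda\not=0}
\frac{t_{n,m}(x_m(\lambda))-\pi_n}{x_m(\lambda)}.
\end{equation}
The first product has valuation $m$, and the second represents
$t_1^{q-1}$. By Lemma~\ref{diff} the valuation of the second
tends to 0, so it is not null. Hence $t_1\not=0$, and
(\ref{exactdiff}) follows from (\ref{w}). \qed \medskip

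More generally, for $g(T)\in\XX_K$ we have
\begin{equation} \label{taylor}
\tau_m(g(T))\equiv g(t(X))\pmod{X^q},
\end{equation}
where the right side is defined by Taylor expansion about $T$.
Indeed, both sides define ring homomorphisms on $\XX_K$ which
agree modulo $X$. Hence they agree on $q$th powers as well as on
$T$, and these generate $\XX_K$.

\section{Kummer theory} \label{kum}

In this section we prove our main theorem. We first replace $H$
by a formal group over a finite extension of $K$, and then use
the density of $\bigcup\XX_E$ in $\CC$ to find a Kummer
generator.

\begin{theorem} \label{kummer}
Let $K_{\infty}/K$ be a totally ramified $p$-adic Lie extension
of dimension $d\ge1$, and let $m\ge1$. There are a finite
extension $E/K$, a one-dimensional formal group law $\F$ of
height $d$ over $\OO_E$, and an isomorphism
$\eta:\Lambda_m\ra\F[p^m](\OO_E)$ with the following property:
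for every large $n$ there is $y\in\M_{E_n}$ such that
\begin{equation} \label{kumeq}
\exp(p^{n-m}\lambda)(y)=y+_{\F}\eta(\lambda)
\qquad(\lambda\in\Lambda_m).
\end{equation}
For any $(E,\F,\eta)$ with this property the following hold:
\begin{enumerate}
\item $E_n=E_{n-m}(y)$ and $[p^m]_{\F}(y)\in E_{n-m}$.
\item The index of $\OO_{E_{n-m}}[y]$ in $\OO_{E_n}$ is bounded
independently of $n$.
\item $\OO_C[\eta]=B_m$, so $\F[p^m]\cong H[p^m]$ over $\OO_C$.
\end{enumerate}
\end{theorem}

\proof The group law of $H$ is given by a homomorphism to $\OO_C$
from the Lazard ring, which is a polynomial ring. Approximate the
images of finitely many of its generators by algebraic elements,
and send the others to 0. For any $s$ this gives a formal group
law $\F$ over some $\OO_E$ which agrees with $H$ modulo $p^s$ and
terms of degree at least $s$. If $s$ is large then $\F$ has
height $d$, and by continuity of roots each $x_m(\lambda)$ is
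close to a unique $p^m$-torsion point $\eta(\lambda)$ of $\F$.
For $s$ large enough $\eta$ is an isomorphism of groups and
$\eta(\lambda)\equiv x_m(\lambda)\pmod{p^{m+1}}$. By
(\ref{Bcond}) we then have $\eta\in x_m+pB_m$, so
$B_m=\OO_C[\eta]$. Adjoin the values of $\eta$ to $E$.

Since $t_1\not=0$ there are $b_i\in\CC$ with
$X\equiv\sum_{i<q}b_it(X)^i\pmod{X^q}$. After enlarging $E$ we
can find $a_i=(a_{i,n})\in\XX_E$ so close to $b_i^{1/q}$ that
\begin{equation} \label{approx}
\sum_{i<q}a_i^qt(X)^i\equiv X\pmod{(\M_{\CC},X^q)}.
\end{equation}
This fixes $E$. Set $F=E_{n-m}$, $L=E_n$, and
\begin{equation}
y_0=\sum_{i<q}a_{i,n-m}\pi_n^i\in L.
\end{equation}
Since $a_{i,n-m}\in F$ we have
$\tilde{y}_0=\sum_ia_{i,n-m}\tilde{\pi}_n^i$. The sequence
$(a_{i,n-m})_n$ represents $a_i^q$. Hence by
Proposition~\ref{series} and (\ref{approx}) we get, for large
$n$,
\begin{equation} \label{y0}
\tilde{y}_0\in\eta+\M_CB_m.
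\end{equation}

The ring $\OO_F[\eta]$ is the affine algebra of $\F[p^m]$ over
$\OO_F$. Let $\BO_F\subset F[\Lambda_m]$ be the dual Hopf order,
with basis $D_0,\dots,D_{q-1}$ dual to $1,\eta,\dots,\eta^{q-1}$.
Then $\tilde{a}=\sum_kD_k(a)\eta^k$ for $a\in L$. Define
\begin{equation}
S=\{a\in L:\tilde{a}\in B_m\}=\{a\in L:\BO_Fa\subset\OO_L\}.
\end{equation}
By the first description $S$ is an $\OO_F$-order in $L$, so it is
local with residue field $\overline{F}$. By the second it is
stable under $\BO_F$. Hence $a\otimes b\mapsto a\tilde{b}$
defines a homomorphism
\begin{equation} \label{can}
S\otimes_{\OO_F}S\longrightarrow S[\eta]
=S\otimes_{\OO_F}\OO_F[\eta].
\end{equation}
By (\ref{y0}) we have $y_0\in S$ and
$\tilde{y}_0\equiv\eta$ modulo the maximal ideal of $S$. By
Nakayama's lemma (\ref{can}) is onto, and hence an isomorphism.
Thus $\Spec S$ is a torsor under $\F[p^m]$.

It remains to apply a standard lifting argument. The torsor has a
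point over $\overline{F}$, so it is trivial modulo a uniformizer
$\pi_F$ of $F$. Hence there is $y$ in the maximal ideal of $S$
such that
\begin{equation}
\tilde{y}-_{\F}y-_{\F}\eta=\pi_F^hc,\qquad c\in S[\eta],
\end{equation}
with $h=1$. Suppose this holds for some $h\ge1$. The left side is
a 1-cocycle for $+_{\F}$, so by (\ref{can}) the reduction of $c$
is a 1-cocycle in the additive Amitsur complex of $S/\pi_FS$ over
$\overline{F}$. This complex is exact, so
$c\equiv\tilde{b}-b\pmod{\pi_F}$ for some $b\in S$. Replacing $y$
by $y-_{\F}\pi_F^hb$ increases $h$ by 1. In the limit we get
(\ref{kumeq}).

Now let $(E,\F,\eta)$ be any triple with the stated property.
Statement 1 is immediate from (\ref{kumeq}). We have
$v(\tilde{y}(\lambda)-y)=v(\eta(\lambda))$, and the sum of these
numbers over $\lambda\not=0$ is $m$. Hence the discriminant of
$\OO_F[y]$ has valuation $qm$, and statement 2 follows from
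Lemma~\ref{diff}. Finally, $\eta=\tilde{y}-_{\F}y$ lies in
$A_n^E$ for all large $n$, so $\eta\in B_m$ by
Theorem~\ref{limit}. The discriminants of $\OO_C[\eta]$ and $B_m$
both have valuation $qm$, so these orders are equal. \qed

\section{Formulas for the indices of inseparability}
\label{explicit}

In this section we compute the indices of inseparability in the
original tower, without base change. Write
$[p^m](X)=\sum_k\alpha_{m,k}X^k$ and
$\log_H(X)=\sum_k\alpha_kX^k$, with $\alpha_1=1$, and set
\begin{equation}
h_{m,j}=\min_{1\le k\le p^j}v(\alpha_{m,k}),\qquad
l_j=\min_{1\le k\le p^j}v(\alpha_k).
\end{equation}
These numbers are independent of the coordinate on $H$, so they
depend only on $\Lambda$ and the line $C\Theta$. We also set
$\beta=w(t_1)-1$. By (\ref{exactdiff}) this number is determined
by the differents of the tower.

\begin{theorem} \label{layers}
Let $m\ge1$ and $0\le j<dm$. There is a periodic function
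$c_{m,j}$ such that for large $n$ we have
\begin{equation}
i_j(K_n/K_{n-m})=h_{m,j}e_n+c_{m,j}(n).
\end{equation}
If $j=0$ or $h_{m,j}<h_{m,j-1}$ then
$c_{m,j}(n)=(p^{dm}-p^j)\beta$.
\end{theorem}

\proof Set $s_n(X)=\pi_n^{-1}t_{n,m}(X)-1$. This sequence
represents the truncation of
$s(X)=T^{-1}t(X)-1\in\CC[[X]]$, whose linear coefficient
$\zeta=t_1/T$ has $w(\zeta)=\beta$. By (\ref{tnm}) the polynomial
of Lemma~\ref{rampoly} for $K_n/K_{n-m}$ is
$R_n(Z)=\prod_{\lambda}(Z-s_n(x_m(\lambda)))$. Hence
\begin{equation} \label{Rn}
R_n(s_n(X))=P_m(X)\cdot\prod_{\lambda\in\Lambda_m}
\frac{s_n(X)-s_n(x_m(\lambda))}{X-x_m(\lambda)}.
\end{equation}
The $q$ factors in the product all have the same class in
$\RR[X]$, with constant term $\zeta$. So the class of the product
is congruent to $\zeta^q$ modulo $X^q$.

We now work modulo $X^{p^j+1}$, which divides $X^q$. Since $P_m$
is a unit multiple of $[p^m]$ we have $P_m\equiv\varpi Q$, where
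$v(\varpi)=h_{m,j}$ and $Q\in X\OO_C[X]$ has degree at most $p^j$
and nonzero reduction $\overline{Q}$. Since $\zeta$ is a unit in
$\RR$ we may substitute $X=s_n^{-1}(Z)$ in (\ref{Rn}). We find
that modulo $Z^{p^j+1}$ the sequence $\varpi^{-1}R_n(Z)$ is
almost integral, with class
\begin{equation} \label{class}
\zeta^q\,\overline{Q}(s^{-1}(Z))\in\RR[Z]/(Z^{p^j+1}).
\end{equation}

The coefficients of $\overline{Q}$ lie in $\FF_{p^{df}}$ for some
$f$. Let $\omega$ be the Teichm\"uller lift of one of them and
fix an integer $n_1$. On the progression $n\equiv n_1\pmod{f}$
the constant sequence $\omega$ agrees with the sequence
$(\omega^{p^{d(n_1-n)}})_n$ of Teichm\"uller elements, which lies
in $\CC$. So on this progression (\ref{class}) agrees with a
nonzero element of $\CC[Z]/(Z^{p^j+1})$. Let $c_{m,j}(n_1)$ be
the least value of $w$ on its coefficients. The first claim now
follows from (\ref{w}) and Lemma~\ref{rampoly}.

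Let $k$ be the least integer with $v(\alpha_{m,k})=h_{m,j}$. This
is also the lowest degree of a term of $\overline{Q}$. Compare
terms of degree $k$ in $[p^m](X+_HY)=[p^m](X)+_H[p^m](Y)$ modulo
$\varpi\M_C$. We get $(X+Y)^k\equiv X^k+Y^k\pmod{p}$, so $k$ is a
power of $p$. If $j=0$ or $h_{m,j}<h_{m,j-1}$ it follows that
$k=p^j$. Then (\ref{class}) is a nonzero constant times
$\zeta^{q-p^j}Z^{p^j}$, which gives the second claim. \qed

\begin{theorem} \label{tower}
There is a rational number $a$, and for each $j\ge0$ a periodic
function $c_j$, such that for $n$ large in terms of $j$ we have
\begin{equation}
i_j(K_n/K)=(n+a+l_j)e_n+c_j(n).
\end{equation}
If $j=0$ or $l_j<l_{j-1}$ then $c_j(n)=-p^j\beta$.
\end{theorem}

\proof By transitivity of the different and
Theorem~\ref{layers} we have
\begin{equation}
i_0(K_n/K)=p^di_0(K_{n-1}/K)+e_n+(p^d-1)\beta
\end{equation}
for large $n$. Hence $i_0(K_n/K)=(n+a)e_n-\beta$ for some $a$.

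Let $j\ge1$. Since $p^{-m}[p^m](X)$ tends to $\log_H(X)$
coefficientwise, we can fix $m>j$ with $h_{m,j}=m+l_j>2$ and
$h_{m,j-1}=m+l_{j-1}$. Set $F=K_{n-m}$ and let $g$ be the minimum
polynomial of $\pi_n$ over $F$. The minimum polynomial of $\pi_n$
over $K$ is the product of the $\gamma g$ for
$\gamma\in\Gal(F/K)$. For $\gamma\not=1$ we have
\begin{equation}
v((\gamma g)(\pi_n))=v(\gamma(\pi_{n-m})-\pi_{n-m})\le2
\end{equation}
by \cite[IV\,\S1, Prop.\,3]{cl}, since the lower breaks of $F/K$
are at most $v_F(p)/(p-1)$ \cite[IV\,\S2, Ex.\,3]{cl}. On the
other hand, by Lemma~\ref{rampoly} and Theorem~\ref{layers} the
coefficients of $Z,\dots,Z^{p^j}$ in $(\gamma g)(\pi_n+\pi_nZ)$
have valuation greater than 2 for large $n$. So this polynomial
is a constant times a unit of $\OO_C[Z]/(Z^{p^j+1})$. It follows
from Lemma~\ref{rampoly} that
\begin{equation}
i_j(K_n/K)-i_0(K_n/K)=i_j(K_n/F)-i_0(K_n/F).
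\end{equation}
By Theorem~\ref{layers} the right side is
$l_je_n+c_{m,j}(n)-(q-1)\beta$. Thus we may take
$c_j(n)=c_{m,j}(n)-q\beta$. \qed \medskip

For example, let $K=\Q_p(\mu_p)$ with $p>2$ and
$K_n=\Q_p(\mu_{p^n})$. Then $H$ is the multiplicative group,
$l_j=-j$, and $\beta=-1$. The theorem agrees with the formula
$i_j(K_n/K)=(n-1-j)e_n-p^{n-1}+p^j$, which can be read off from
the binomial theorem.

\section{Galois module structure} \label{module}

In this section we study $\OO_{K_n}$ as a module over its
associated order
\begin{equation}
\AO_n=\{\mu\in K_{n-m}[\Lambda_m]:
\mu\OO_{K_n}\subset\OO_{K_n}\}.
\end{equation}
Let $\BO\subset C[\Lambda_m]$ be the Hopf order dual to $B_m$,
that is, the affine algebra of $H^{\vee}[p^m]$.

\begin{theorem} \label{free}
Let $m\ge1$. There is a constant $c$ such that the following hold
for all large $n$:
\begin{enumerate}
\item $\pi_n^c\BO\subset\OO_C\otimes\AO_n\subset\pi_n^{-c}\BO$.
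\item There is $b\in\OO_{K_n}$ with $|\OO_{K_n}:\AO_nb|\le c$.
\end{enumerate}
\end{theorem}

\proof Let $E$ be as in Theorem~\ref{kummer}. As in its proof we
have $B_m\subset A_n^E$. Since also $A_n^K\subset A_n^E$, it
follows from (\ref{cramer}) that
\begin{equation} \label{close}
\pi_n^{c'}B_m\subset A_n^K\subset\pi_n^{-c'}B_m
\end{equation}
for some constant $c'$. Let $C[\Lambda_m]$ act on
$\Map(\Lambda_m,C)$ by translation. The ring of elements which
preserve $B_m$ is $\BO$, and by flatness the ring of elements
which preserve $A_n^K$ is $\OO_C\otimes\AO_n$. So statement 1
follows from (\ref{close}).

Set $F=K_{n-m}$ and choose $\OO_F$-bases for $\AO_n$ and
$\OO_{K_n}$. The determinant $\Delta(b)$ of the map
$\mu\mapsto\mu b$ from $\AO_n$ to $\OO_{K_n}$ is a polynomial
over $\OO_F$ of degree $q$ in the $q$ coordinates of $b$. By the
theorem of Larson and Sweedler \cite{ls}, applied to
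$\OO_E[\eta]$, the $\BO$-module $B_m$ is free of rank 1. Hence by
(\ref{close}) and statement 1 the polynomial $\Delta$ takes a
value of valuation $O(1/e_n)$ at a point of $\OO_C^q$. So one of
its coefficients has bounded $F$-valuation. Lagrange
interpolation expresses each coefficient in terms of the values
of $\Delta$ on $\{1,\pi_{n-m},\dots,\pi_{n-m}^q\}^q$, with
denominators of bounded $F$-valuation. Thus $v_F(\Delta(b))$ is
bounded for one of these points $b$, which proves statement 2.
\qed \medskip

It follows that the associated orders, for all $m$ and $n$,
determine $H$ together with its Tate module, and hence the line
$C\Theta$.

The index in statement 2 cannot always be made equal to 1. Let
$p=5$, $K=\Q_5(\sqrt{\zeta_5-1})$, and $K_n=K(\mu_{5^n})$. The
break of $K_n/K_{n-1}$ is $2\cdot5^{n-1}-2$, which is less than
$pe_{n-1}/(p-1)-1$ and has residue 3 modulo 5. In this range
freeness holds only if the residue of the break divides $p-1$
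\cite{bf}, so $\OO_{K_n}$ is not free over $\AO_n$.

In Lubin-Tate towers freeness comes from a stronger property. Say
that $K_n/K_{n-m}$ is {\em integrally Hopf-Galois} if the Galois
action makes $\Spec\OO_{K_n}$ a torsor under a finite flat group
scheme over $\OO_{K_{n-m}}$ with generic fiber $\Lambda_m$. We
conclude by determining the towers with this property. Let $\FF$
be the algebraic closure of $\FF_p$ in $\CC$, which maps
isomorphically onto $\overline{\CC}$. For $\gamma\in G$ write
$\gamma(T)=g_{\gamma}(T)\in\overline{K}[[T]]$.

\begin{theorem} \label{hopf}
The following are equivalent:
\begin{enumerate}
\item For every $m$ the extension $K_n/K_{n-m}$ is integrally
Hopf-Galois for all large $n$.
\item There is a one-dimensional formal group law $\Phi$ over
$\FF$ such that $g_{\gamma}$ is an automorphism of $\Phi$ for all
$\gamma$ in an open subgroup of $G$.
\item $w(t_1)=0$ and $w(t_k)\ge0$ for all $k\ge2$.
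\end{enumerate}
\end{theorem}

\proof Set $\delta(X)=t(X)-T$. If condition 3 holds then for
large $n$ the polynomial $t_{n,m}$ has integral coefficients and
its linear coefficient is a unit. Hence $A_n^K=B_m$ and
$\OO_C\otimes\AO_n=\BO$. Condition 1 follows by faithfully flat
descent from $\OO_C$.

Suppose condition 1 holds. The module of differentials of a
torsor is pulled back from the base, so $q$ divides
$v_{K_n}(\D_{K_n/K_{n-m}})$. By (\ref{exactdiff}) we get
$(q-1)w(t_1)\in q\Z$ for every $m$, so $w(t_1)=0$. Furthermore,
$A_n^K=\OO_C[\tilde{\pi}_n-\pi_n]$ is a Hopf order, so it
contains the function
$\lambda\mapsto\tilde{\pi}_n(p\lambda)-\pi_n$. Passing to
$\RR[X]/(X^q)$, using (\ref{honda}), and letting $m$ grow, we see
that $\delta(\delta^{-1}(Z)^{p^d})$ has coefficients in
$\OO_{\CC}$. Let $\delta_*$ be obtained by raising the
coefficients of $\delta$ to the power $p^d$, and set
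$b=\delta\circ\delta_*^{-1}$. Then
$\delta(\delta^{-1}(Z)^{p^d})=b(Z^{p^d})$, so $b$ has
coefficients in $\OO_{\CC}$, and its linear coefficient $b_1$ is
a unit. Since $\delta=b\circ\delta_*$, the element
$t_k-b_1t_k^{p^d}$ is a polynomial over $\OO_{\CC}$ in
$t_1,\dots,t_{k-1}$. Condition 3 follows by induction on $k$.

To compare conditions 2 and 3, let $I$ be the inertia subgroup of
$G_K$. It maps onto $G$, and it acts on $\CC$ fixing $\FF$. Let
$\gamma\in I$ act on $\Map(\Lambda_m,C)$ by
$(\gamma\phi)(\lambda)=\gamma(\phi(\gamma^{-1}\lambda))$, using
the adjoint action on $\Lambda$. Then
$\gamma\tilde{a}=\widetilde{\gamma(a)}$ for $a\in K_n$. So
$\gamma$ preserves $A_n^K$, and by Theorem~\ref{limit} it
preserves $B_m$. The induced automorphisms of the Hopf algebras
$B_m/\M_CB_m$ are compatible as $m$ varies, so they are given by
an automorphism $u_{\gamma}(X)$ of the reduction $\overline{H}$.
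By (\ref{honda}) both $\overline{H}$ and $u_{\gamma}$ have
coefficients in $\FF_{p^d}$, and constant sequences from this
field lie in $\FF$. Applying $\gamma$ to (\ref{tnm}) and using
(\ref{taylor}) we get
\begin{equation} \label{equiv}
g_{\gamma}(t(X))=(\gamma t)(u_{\gamma}(X)).
\end{equation}
If condition 3 holds we may reduce (\ref{equiv}) modulo
$\M_{\CC}$ to get
$g_{\gamma}=\overline{\delta}\circ u_{\gamma}\circ
\overline{\delta}{}^{-1}$. So condition 2 holds, with $\Phi$ the
transform of $\overline{H}$ by $\overline{\delta}$.

Suppose conversely that condition 2 holds. There is a unique
$a(X)\in X\CC[[X]]$ with $t(X)=\Phi(T,a(X))$, and $a'(0)\not=0$.
For $\gamma$ in an open subgroup of $I$, equation (\ref{equiv})
becomes $g_{\gamma}\circ a=(\gamma a)\circ u_{\gamma}$. By
continuity and (\ref{Bcond}), for each $m$ we have
$g_{\gamma}\equiv u_{\gamma}\equiv X\pmod{X^q}$ on a smaller open
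subgroup. Hence each coefficient of $a$ is fixed by an open
subgroup of $I$. The fixed field of such a subgroup in $C$ is
discretely valued \cite{ax}. If $b\in C^{\flat}$ is nonzero and
fixed then this field contains $(b^{1/p^h})^{\sharp}$ for all
$h$, so $w(b)=0$. Applying this to the difference between $b$ and
its residue we get $b\in\FF$. Thus $a(X)\in\FF[[X]]$, and
condition 3 follows. \qed

\end{document}
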